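\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\HS}{\mathbb{R}^{n+1}_+}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\Pt}{e^{-t\sqrt{\L}}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\HMO}{{\rm HMO}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[BMO traces for arbitrary nonnegative potentials]
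{Poisson integrals with BMO traces for Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $\L=-\Delta+V$, or more generally $\L=-\dive A\nabla+V$, on $\RR$, $n\geq1$. We assume only that $V$ is nonnegative and locally integrable, and we find all solutions of $-u_{tt}+\L u=0$ in $\HS$ for which $t|\nabla u|^2dxdt$ is a Carleson measure. They are the Poisson integrals of the functions $f$ with
\[
\|f\|_{\BMO}+\sup_B\gamma_V(B)|f_B|<\infty,
\]
where $\gamma_V(B)$ is an explicit capacitary functional of the restriction of $V$ to the ball $B$. The constants in the norm equivalence do not depend on $V$. This removes the reverse H\"older hypothesis $V\in B_q$, which was required with $q\geq n$ by Duong, Yan and Zhang, and with $q>n/2$ by Li, Li and Wu. We also determine the potentials whose trace space is given by a critical radius function, and show that the index $n/2$ is sharp for that description.
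\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A harmonic function on the upper half-space can often be recognized as a Poisson integral from its size alone. For boundary data of bounded mean oscillation, the appropriate size condition is
\begin{equation}\label{e1.1}
\sup_{B}\Car(u,B)<\infty,\qquad
\Car(u,B)=\Big(r_B^{-n}\int_0^{r_B}\!\!\int_B t|\nabla u(x,t)|^2dxdt\Big)^{1/2}.
\end{equation}
Here $B=B(x_B,r_B)$ runs over the balls of $\RR$ and $\nabla=(\nabla_x,\partial_t)$. Fefferman and Stein \cite{FS} proved \eqref{e1.1} for Poisson integrals of BMO functions, and Fabes, Johnson and Neri \cite{FJN} proved that no other harmonic function satisfies it.

In this article we solve the corresponding problem for
\begin{equation}\label{e1.2}
\L=-\dive A\nabla+V\quad\text{on }L^2(\RR),\qquad n\geq1,\qquad 0\leq V\in L^1_{\loc}(\RR).
\end{equation}
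The matrix $A=A(x)$ is real, symmetric and measurable, with $\lambda|\xi|^2\leq A\xi\cdot\xi\leq\lambda^{-1}|\xi|^2$ for some $\lambda\in(0,1]$. The main case is $\L=-\Delta+V$. The operator $\L$ is defined by its quadratic form on $\{f\in W^{1,2}(\RR):V^{1/2}f\in L^2(\RR)\}$. Put $\LL=-\partial_t^2+\L$ and $\A={\rm diag}(A,1)$. A function $u$ is \emph{$\LL$-harmonic} in an open set $\Omega\subset\mathbb R^{n+1}$ if $u\in W^{1,2}_{\loc}(\Omega)$, $Vu\in L^1_{\loc}(\Omega)$ and
\begin{equation}\label{e1.3}
\iint(\A\nabla u\cdot\nabla\varphi+Vu\varphi)\,dxdt=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
We write $\HMO_\L(\HS)$ for the space of $\LL$-harmonic functions in $\HS$ that satisfy \eqref{e1.1}, and set $\|u\|_{\HMO_\L}=\sup_B\Car(u,B)$.

Earlier work on this space assumes that $V\not\equiv0$ lies in a reverse H\"older class $B_q$, that is,
\begin{equation}\label{e1.4}
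\Big(\frac1{|B|}\int_BV^q\,dy\Big)^{1/q}\leq\frac{C}{|B|}\int_BV\,dy\qquad\text{for all balls }B.
\end{equation}
The traces are then described through Shen's function \cite{Shen}
\begin{equation}\label{e1.5}
\rho_V(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\,dy\leq1\Big\}.
\end{equation}
Let $f_B$ be the mean of $f$ over $B$, and $\|f\|_{\BMO}=\sup_B|B|^{-1}\int_B|f-f_B|$. Given $\rho:\RR\to[0,\infty]$, let $\BMO_\rho(\RR)$ consist of the functions with
\[
\|f\|_{\BMO_\rho}=\|f\|_{\BMO}+\sup_{B:\ r_B\geq\rho(x_B)}\frac1{|B|}\int_B|f|\,dy<\infty .
\]
For $\rho=\rho_V$ this is the space $\BMO_\L(\RR)$ of Dziuba\'nski, Garrig\'os, Mart\'inez, Torrea and Zienkiewicz \cite{DGMTZ}. Duong, Yan and Zhang \cite[Theorem 1.1]{DYZ} proved that
\begin{equation}\label{e1.6}
\HMO_\L(\HS)=\Pt\big(\BMO_\rho(\RR)\big),\qquad \|\Pt f\|_{\HMO_\L}\approx\|f\|_{\BMO_\rho},
\end{equation}
with $\rho=\rho_V$, when $n\geq3$, $A=I$ and $V\in B_q$ for some $q\geq n$ (they work with $C^1$ solutions). Jiang and Li \cite{JL} lowered the index to $q\geq(n+1)/2$. The best result we know of is that of Li, Li and Wu \cite{LLW}, who reached $q>n/2$ for $n\geq2$. The last two papers allow rough coefficients, and also cover metric measure spaces, which we do not consider. For other classes of boundary data under reverse H\"older hypotheses see \cite{DM,STY,SW}, and for the Dunkl setting see \cite{DL}.

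The proofs of \eqref{e1.6} rely on the H\"older continuity of solutions and on a Liouville theorem. Both can fail for a general potential, and we shall see that \eqref{e1.6} fails as well. A different trace space is therefore needed. For a ball $B$ and measurable sets $E,F\subset B$, let
\begin{align*}
\capa_B(E)&=\inf\Big\{\int|\nabla\varphi|^2dx:\ \varphi\in W^{1,2}_0(2B),\ \varphi\geq1\text{ a.e. on }E\Big\},\\
I_B(F)&=\int_F\int_FG_{2B}(x,y)V(x)V(y)\,dxdy,
\end{align*}
where $G_{2B}$ is the Dirichlet Green function of $-\Delta$ in $2B$. If $n\geq3$, then $G_{2B}(x,y)\approx|x-y|^{2-n}$ on $B\times B$, so $I_B(F)$ is essentially the Newtonian energy of $V{\bf 1}_F$. Define
\begin{equation}\label{e1.7}
\gamma_V(B)=\Big(r_B^{2-n}\inf_{E\subset B}\big\{\capa_B(E)+I_B(B\setminus E)\big\}\Big)^{1/2},
\end{equation}
and let $\BMO_V(\RR)$ be the space of locally integrable functions with
\begin{equation}\label{e1.8}
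\|f\|_{\BMO_V}=\|f\|_{\BMO}+\sup_B\gamma_V(B)|f_B|<\infty.
\end{equation}
The functional $\gamma_V$ is bounded, so $L^\infty\subset\BMO_V\subset\BMO$. Our main result is the following.

\begin{thm}\label{th1.1}
Let $\L$ be as in \eqref{e1.2}. There is a constant $C$, depending only on $n$ and $\lambda$, with the following properties.
\begin{itemize}
\item[(1)] If $u\in\HMO_\L(\HS)$, then $u(\cdot,t)$ converges in $L^2_{\loc}(\RR)$ as $t\to0^+$ to a function $f\in\BMO_V(\RR)$. Moreover $u=\Pt f$ and
\[
\|f\|_{\BMO_V}\leq C\|u\|_{\HMO_\L}.
\]
\item[(2)] If $f\in\BMO_V(\RR)$, then $u=\Pt f$ belongs to $\HMO_\L(\HS)$ and
\[
\|u\|_{\HMO_\L}\leq C\|f\|_{\BMO_V}.
\]
\end{itemize}
\end{thm}

In particular, the trace space does not depend on $A$. For $V=0$ we have $\gamma_V=0$, and we recover the theorem of \cite{FJN}. For reverse H\"older potentials of any index, that is, for all $A_\infty$ weights, capacities can be avoided. Put
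\[
m_V(B)=\min\Big\{1,\ r_B^{2-n}\int_BV\,dy\Big\}.
\]

\begin{thm}\label{th1.2}
Suppose $n\geq 1$ and $V\in B_q$ for some $q>1$. Then
\begin{equation}\label{e1.9}
\|f\|_{\BMO_V}\approx\|f\|_{\BMO}+\sup_Bm_V(B)|f_B|,
\end{equation}
with constants depending only on $n$, $q$ and the constant in \eqref{e1.4}.
\end{thm}

We can also say exactly when \eqref{e1.6} is true. As usual, $\rho:\RR\to(0,\infty)$ is called a \emph{critical radius function} if, for some $C,k_0\geq1$ and all $x,y\in\RR$,
\begin{equation}\label{e1.10}
C^{-1}\rho(x)\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-k_0}\leq\rho(y)\leq C\rho(x)\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{\frac{k_0}{k_0+1}}.
\end{equation}

\begin{thm}\label{th1.3}
Let $\L$ be as in \eqref{e1.2} and let $\rho$ be a critical radius function. Then \eqref{e1.6} holds if and only if both of the following conditions hold:
\begin{itemize}
\item[(a)] there is $C>0$ such that $\gamma_V(B(x,r))\leq C/\log\big(e\rho(x)/r\big)$ for all $x\in\RR$ and $0<r\leq\rho(x)$;
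\item[(b)] there is $K\geq1$ such that $\inf_{x\in\RR}\gamma_V\big(B(x,K\rho(x))\big)>0$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor1.4}
Let $n\geq3$ and $V\not\equiv0$.
\begin{itemize}
\item[(i)] If $V\in B_q$ for some $q>1$, then part {\rm(1)} of Theorem~\ref{th1.1} holds with $\BMO_{\rho_V}$ in place of $\BMO_V$, with a constant that also depends on $q$ and the constant in \eqref{e1.4}.
\item[(ii)] If $V\in B_{n/2}$, then \eqref{e1.6} holds with $\rho=\rho_V$.
\item[(iii)] There are a potential $V\in\bigcap_{1<q<n/2}B_q$ with $\rho_V\approx1$ and a function $f\in\BMO_{\rho_V}(\RR)$ such that $\Pt f\notin\HMO_\L(\HS)$. For this $V$, \eqref{e1.6} fails for every critical radius function.
\end{itemize}
\end{cor}

Part (ii) is the Euclidean case of the theorem of \cite{LLW}; we include it to show how it follows from ours. Part (iii) shows that its index cannot be lowered. The BMO spaces defined through semigroups in \cite{DY,HLMMY} make sense for every $V$, but they do not give the trace space either; see Remark~\ref{re4.2}.

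Several ingredients of the proof are classical. The removal of a set of small capacity in \eqref{e1.7} is modelled on Molchanov's criterion for discreteness of the spectrum (see \cite{MS}), where the integral of $V$ appears in place of its energy. The minimizer in Lemma~\ref{le3.5} is the capacitary potential from the theories of scattering length \cite{Ta} and $\mu$-capacity \cite{DMM}. Lemma~\ref{le3.1} rests on an identity of Rellich type; compare \cite{JK}. The reduction of part (2) to an estimate for $\Pt1$ follows \cite{DGMTZ,DYZ}, and logarithmic conditions like (a) occur in $T1$ criteria such as \cite{MSTZ}.

The plan of the article is as follows. Section 2 collects estimates for $\LL$-harmonic functions and Poisson integrals that are uniform in $V$. Theorem~\ref{th1.1} is proved in Section 3. For part (1) we obtain the trace from a local identity in which the potential cancels, so that no Hardy space duality is needed. For part (2) we subtract from $\Pt f$ a multiple of a local solution that does not depend on $t$, which replaces gradient bounds for the Poisson kernel. Section 4 contains the proofs of Theorems~\ref{th1.2} and \ref{th1.3} and Corollary~\ref{cor1.4}. In Section 5 we treat H\"older continuous traces.

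All functions are real valued, and $u_+=\max\{u,0\}$. In Sections 2 and 3 the letter $C$ denotes constants that depend only on $n$ and $\lambda$, and any further dependence is shown by a subscript.

\section{Basic properties of $\LL$-harmonic functions and Poisson integrals}

For a ball $B\subset\RR$ let $T(B)=B\times(0,r_B)$. For a set $S$ of finite positive measure in $\RR$ or $\mathbb R^{n+1}$ we write
\[
\|g\|_{2,S}=\Big(\frac1{|S|}\int_Sg^2\Big)^{1/2}.
\]
We use two standard facts about subsolutions of $\dive\A\nabla$: the weak maximum principle \cite[Theorem 8.1]{GT}, and the bound $\|w\|_{L^\infty(D)}\leq C\|w\|_{2,2D}$ for a nonnegative subsolution $w$ in a ball $2D$ \cite[Theorem 8.17]{GT}. The first lemma is also standard, and its part (i) is Kato's inequality \cite{Ka}.

\begin{lem}\label{le2.1}
Let $u$ be $\LL$-harmonic in $\Omega=U\times J$, where $U\subset\RR$ is open and $J$ is an open interval.
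\begin{itemize}
\item[(i)] For $0\leq\varphi\in C_0^\infty(\Omega)$ we have $\iint(\A\nabla u_+\cdot\nabla\varphi+Vu_+\varphi)\,dxdt\leq0$.
\item[(ii)] If $D$ is a ball of radius $r$ with $2D\Subset\Omega$, then
\[
\|u\|_{L^\infty(D)}+r\|\nabla u\|_{2,D}\leq C\|u\|_{2,2D}.
\]
Limits in $L^2_{\loc}(\Omega)$ of $\LL$-harmonic functions are $\LL$-harmonic.
\item[(iii)] The function $u_t$ is $\LL$-harmonic. After a change on a null set, $t\mapsto u(\cdot,t)$ is a $C^\infty$ map from $J$ to $W^{1,2}(U')\cap L^\infty(U')$ for each open $U'\Subset U$. For all $t\in J$ and all bounded $\varphi\in W^{1,2}(U)$ with compact support,
\begin{equation}\label{e2.1}
\int u_{tt}\varphi\,dx=\int(A\nabla_xu\cdot\nabla\varphi+Vu\varphi)\,dx.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By mollification and dominated convergence, \eqref{e1.3} holds for all bounded test functions in $W^{1,2}(\Omega)$ with compact support. Test with $\varphi\min\{u_+/\eps,1\}$, discard the nonnegative term $\eps^{-1}\iint_{\{0<u<\eps\}}\varphi\,\A\nabla u\cdot\nabla u$, and let $\eps\to0$. This gives (i).

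Thus $u_+$ and $(-u)_+$ are subsolutions of $\dive\A\nabla$, and the $L^\infty$ bound in (ii) follows. Now $\eta^2u$ is an admissible test function for any cutoff $\eta$, and it yields the gradient bound because $V\geq0$. Applying the two bounds to differences, we see that a sequence of $\LL$-harmonic functions that converges in $L^2_{\loc}$ converges in $W^{1,2}_{\loc}\cap L^\infty_{\loc}$. Hence \eqref{e1.3} passes to the limit.

The difference quotients of $u$ in $t$ are $\LL$-harmonic and converge to $u_t$ in $L^2_{\loc}$. By (ii) and induction, every $\partial_t^ku$ is $\LL$-harmonic and lies in $W^{1,2}_{\loc}\cap L^\infty_{\loc}$. This gives the smoothness in $t$. Testing with products $\varphi(x)\chi(t)$ gives \eqref{e2.1}.
\end{proof}

The heat semigroup of $\L$ is positive and is dominated by that of $-\dive A\nabla$ (see \cite{Ou}). The latter is a contraction on $L^\infty$, and its kernel at time $s$ is at most $Cs^{-n/2}e^{-|x-y|^2/(Cs)}$ by \cite{Ar}. By subordination, the kernel of $\Pt$ satisfies
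\begin{equation}\label{e2.2}
0\leq\mathcal P_t(x,y)\leq\frac{Ct}{(t+|x-y|)^{n+1}},\qquad\int_{\RR}\mathcal P_t(x,y)\,dy\leq1.
\end{equation}
So $\Pt f$ is defined by an absolutely convergent integral for $f$ in the class
\[
\mathcal F=\Big\{f\in L^2_{\loc}(\RR):\ \int_{\RR}\frac{|f(y)|}{(1+|y|)^{n+1}}\,dy<\infty\Big\},
\]
which contains $\BMO(\RR)$.

\begin{lem}\label{le2.2}
Let $f\in\mathcal F$ and $u=\Pt f$. Then $u$ is $\LL$-harmonic in $\HS$, $u(\cdot,t)\to f$ in $L^2_{\loc}(\RR)$ as $t\to0^+$, and for every ball $B$,
\begin{equation}\label{e2.3}
\|u\|_{2,T(B)}\leq C\|f\|_{2,2B}+Cr_B\int_{(2B)^c}\frac{|f(y)|\,dy}{|y-x_B|^{n+1}}\leq C\sum_{j\geq1}2^{-j}\|f\|_{2,2^jB}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f\in L^2(\RR)$. By the spectral theorem, $t\mapsto u(\cdot,t)$ is smooth with values in the form domain, $u_{tt}=\L u$, $\|u(\cdot,t)\|_{L^2}\leq\|f\|_{L^2}$ and $u(\cdot,t)\to f$ in $L^2$. Also $Vu=V^{1/2}\cdot V^{1/2}u$ is locally integrable, so $u$ is $\LL$-harmonic.

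For general $f$ we apply this to $f{\bf 1}_{2B}$. By \eqref{e2.2},
\[
\big|\Pt(f{\bf 1}_{(2B)^c})(x)\big|\leq Ct\int_{(2B)^c}\frac{|f(y)|}{|y-x_B|^{n+1}}\,dy,\qquad x\in B.
\]
This proves \eqref{e2.3} and the convergence to $f$. Taking $B=B(0,R)$ with $R\to\infty$, we also see that $u$ is an $L^2_{\loc}$ limit of $\LL$-harmonic functions.
\end{proof}

Next we give two estimates up to the boundary.

\begin{lem}\label{le2.3}
Let $B$ be a ball of radius $r$, and let $z$ be $\LL$-harmonic in $2B\times(0,\infty)$. Suppose that $z\in L^2(T(2B))$ and that $z(\cdot,t)\to g$ in $L^2(2B)$ as $t\to0^+$. Then
\begin{itemize}
\item[(i)] $\Car(z,B)\leq C\|g\|_{2,2B}+C\|z\|_{2,T(2B)}$;
\item[(ii)] if $g\leq0$, then $z(x,t)\leq C\,(t/r)\,\|z_+\|_{2,T(2B)}$ for a.e. $(x,t)\in T(B)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\eta\in C_0^\infty(2B)$ with $0\leq\eta\leq1$, $\eta=1$ on $\frac32B$ and $|\nabla\eta|\leq C/r$. Put $H(t)=\int\eta^2z_+^2dx$. By Lemma~\ref{le2.1}(iii), $H'=2\int\eta^2z_+z_t\,dx$ is locally Lipschitz. Using \eqref{e2.1} with $\varphi=\eta^2z_+$, we find for a.e. $t$ that
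\[
\tfrac12H''=\int\eta^2(\A\nabla z_+\cdot\nabla z_++Vz_+^2)\,dx+2\int\eta z_+A\nabla_xz_+\cdot\nabla\eta\,dx.
\]
Hence
\begin{equation}\label{e2.4}
\lambda\int\eta^2|\nabla z_+|^2dx\leq H''(t)+Cr^{-2}\int_{2B}z_+^2dx.
\end{equation}
Let $0\leq\chi\in C_0^\infty([0,2r))$ equal $1$ on $[0,\frac32r]$, with $|\chi^{(k)}|\leq Cr^{-k}$ for $k\leq2$.

To prove (i), let $0<\eps<r$. Multiply \eqref{e2.4} by $\zeta(t)=(t-\eps)\chi(t)$ and integrate over $t>\eps$. We have $\int_\eps^\infty H''\zeta=H(\eps)+\int_\eps^\infty H\zeta''$ and $|\zeta''|\leq C/r$. Letting $\eps\to0$ gives
\[
\lambda\iint_{T(B)}t|\nabla z_+|^2dxdt\leq\int_{2B}g_+^2dx+\frac Cr\iint_{T(2B)}z_+^2dxdt.
\]
Adding the same inequality for $-z$, we obtain (i).

In case (ii) we have $H\geq0=H(0^+)$, so there are $\eps_k\to0^+$ with $H'(\eps_k)\geq0$. For large $k$,
\[
\int_{\eps_k}^\infty H''\chi\,dt=-H'(\eps_k)+\int_{\eps_k}^\infty H\chi''dt\leq Cr^{-2}\iint_{T(2B)}z_+^2dxdt.
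\]
Put $T'=T(\frac32B)$. Multiplying \eqref{e2.4} by $\chi$ and integrating, we get
\begin{equation}\label{e2.5}
r\|\nabla z_+\|_{2,T'}\leq C\|z_+\|_{2,T(2B)}.
\end{equation}
So $z_+\in W^{1,2}(T')$, and its trace on $\{t=0\}$ is zero.

Let $w$ solve $\dive\A\nabla w=0$ in $T'$ with $w-z_+\in W_0^{1,2}(T')$. By Lemma~\ref{le2.1}(i) and the maximum principle, $z_+\leq w$. Since $w$ minimizes the energy, Poincar\'e's inequality for $w-z_+$ and \eqref{e2.5} give $\|w\|_{2,T'}\leq C\|z_+\|_{2,T(2B)}$. The matrix $\A$ is block diagonal and independent of $t$, so the odd extension of $w$ in $t$ solves the same equation in $\frac32B\times(-\frac32r,\frac32r)$. We apply Lemma~\ref{le2.1} with $V=0$, first to $w_t$ and then to $w$, and obtain
\[
\|w_t\|_{L^\infty(T(B))}\leq Cr^{-1}\|w\|_{2,T'}.
\]
Since $w(\cdot,0)=0$, integration in $t$ proves (ii).
\end{proof}

The following uniqueness statement takes the place of the Liouville theorems in \cite{DYZ,JL,LLW}.

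\begin{prop}\label{prop2.4}
Let $u$ be $\LL$-harmonic in $\HS$, with $u(\cdot,t)\to f$ in $L^2_{\loc}(\RR)$ as $t\to0^+$. Suppose that for some $\beta\in(0,1)$,
\[
\|f\|_{2,B(0,R)}+\|u\|_{2,T(B(0,R))}=O(R^\beta)\qquad\text{as }R\to\infty.
\]
Then $f\in\mathcal F$ and $u=\Pt f$.
\end{prop}

\begin{proof}
Summing over dyadic annuli shows that $f\in\mathcal F$. By Lemma~\ref{le2.2}, $z=u-\Pt f$ is $\LL$-harmonic, has zero boundary values, and satisfies $\|z\|_{2,T(B(0,R))}=O(R^\beta)$. Lemma~\ref{le2.3}(ii), applied to $z$ and $-z$, gives $|z(x,t)|/t=O(R^{\beta-1})$ uniformly on $T(B(0,R))$. Let $R\to\infty$.
\end{proof}

We close this section with elementary properties of \eqref{e1.7}. First,
\begin{equation}\label{e2.6}
I_B(F)^{1/2}=\sup\Big\{\int_FV\varphi\,dx:\ 0\leq\varphi\in C_0^\infty(2B),\ \|\nabla\varphi\|_{L^2}\leq1\Big\},
\end{equation}
and the supremum is the same over nonnegative $\varphi\in W_0^{1,2}(2B)$. Indeed, if $V$ is bounded, the Green potential $U$ of $V{\bf 1}_F$ is a nonnegative element of $W^{1,2}_0(2B)$ with $\int_FV\varphi=\int\nabla U\cdot\nabla\varphi$ and $I_B(F)=\|\nabla U\|_{L^2}^2$. The general case follows by monotone convergence.

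\begin{lem}\label{le2.5}
For all balls $B'\subset B$ we have $\gamma_V(B)\leq C$ and $\gamma_V(B')\leq C(r_B/r_{B'})^{n/2}\gamma_V(B)$.
\end{lem}

\begin{proof}
For the first bound take $E=B$. For the second, let $E\subset B$. Since $2B'\subset2B$, \eqref{e2.6} gives $I_{B'}(B'\setminus E)\leq I_B(B\setminus E)$. Multiply a competitor for $\capa_B(E)$ by a cutoff that equals $1$ on $B'$ and is supported in $2B'$. Poincar\'e's inequality in $2B$ then gives $\capa_{B'}(E\cap B')\leq C(r_B/r_{B'})^2\capa_B(E)$. Insert these two bounds in \eqref{e1.7}.
\end{proof}

\section{Proof of Theorem \ref{th1.1}}

For $f\in L^2_{\loc}(\RR)$ put
\[
\Osc(f,B)=\|f-f_B\|_{2,B}+\gamma_V(B)|f_B|.
\]
By the John--Nirenberg inequality, $\|f\|_{\BMO_V}\approx\sup_B\Osc(f,B)$. We shall compare $\Osc(f,\cdot)$ with $\Car(u,\cdot)$ ball by ball, in Propositions~\ref{prop3.4} and \ref{prop3.7}.

\subsection{Boundary values of functions in $\HMO_\L(\HS)$}
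We begin with an estimate in which the potential does not appear.

\begin{lem}\label{le3.1}
Let $z$ be $\LL$-harmonic in $\HS$ and let $B$ be a ball of radius $r$. Then
\[
\sup_{0<\eps\leq r/2}\int_Bz(x,\eps)^2dx\leq C\int_0^r\!\!\int_{2B}t\big(|\nabla z|^2+r^{-2}z^2\big)dxdt.
\]
\end{lem}

\begin{proof}
Let $\eta$ be as in the proof of Lemma~\ref{le2.3}. By Lemma~\ref{le2.1}(iii), the following are smooth functions of $t>0$:
\begin{gather*}
H=\int\eta^2z^2dx,\qquad K=\int\eta^2z_t^2dx,\qquad P=\int\eta^2(A\nabla_xz\cdot\nabla_xz+Vz^2)\,dx,\\
R_1=2\int\eta z\,A\nabla_xz\cdot\nabla\eta\,dx,\qquad R_2=2\int\eta z_t\,A\nabla_xz\cdot\nabla\eta\,dx.
\end{gather*}
Apply \eqref{e2.1} with $\varphi=\eta^2z$ and with $\varphi=\eta^2z_t$. Since $A$ is symmetric, and $A$ and $V$ do not depend on $t$, we get
\[
\tfrac12H''=K+P+R_1,\qquad\tfrac12K'=\tfrac12P'+R_2.
\]
Only $P$ contains $V$, and it can be eliminated:
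\begin{equation}\label{e3.1}
H'''=(4K+2R_1)'-4R_2.
\end{equation}
Let $\chi\in C_0^\infty([0,r))$ equal $1$ on $[0,\frac34r]$, with $|\chi^{(k)}|\leq Cr^{-k}$ for $k\leq3$. Put $\zeta(t)=\frac12(t-\eps)^2\chi(t)$, so that $\zeta(\eps)=\zeta'(\eps)=0$ and $\zeta''(\eps)=1$. Multiplying \eqref{e3.1} by $\zeta$ and integrating by parts, we obtain
\[
H(\eps)=\int_\eps^r\big[(4K+2R_1)\zeta'+4R_2\zeta-H\zeta'''\big]dt.
\]
On $(\eps,r)$ we have $r^{-1}|\zeta|+|\zeta'|+r^2|\zeta'''|\leq Ct$; for the last term, note that $\zeta'''=0$ when $t<\frac34r$. On the other hand,
\[
K+|R_1|+r|R_2|+r^{-2}H\leq C\int_{2B}\big(|\nabla z|^2+r^{-2}z^2\big)dx.
\]
The lemma follows.
\end{proof}

Constants are in general not $\LL$-harmonic, so Lemma~\ref{le3.1} cannot be applied to $u$ minus a constant. We apply it to differences of translates of $u$. For a ball $B$ of radius $r$, let $\Omega_B=2B\times(r/2,2r)$ and let $a_B$ be the mean of $u$ over $\Omega_B$. By Poincar\'e's inequality,
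\begin{equation}\label{e3.2}
\iint_{\Omega_B}\big(|\nabla u|^2+r^{-2}|u-a_B|^2\big)dxdt\leq Cr^{n-1}\Car(u,2B)^2.
\end{equation}

\begin{lem}\label{le3.2}
Let $u$ be $\LL$-harmonic in $\HS$ with $\Car(u,B)<\infty$ for every ball $B$. Then $u(\cdot,t)$ converges in $L^2_{\loc}(\RR)$ as $t\to0^+$, and for every ball $B$,
\begin{equation}\label{e3.3}
\|u(\cdot,t)-a_B\|_{2,B}\leq C\,\Car(u,2B),\qquad0<t\leq2r_B.
\end{equation}
\end{lem}

\begin{proof}
Let $r=r_B$. For $0<h\leq r$ the function $z_h(x,t)=u(x,t+h)-u(x,t)$ is $\LL$-harmonic. If $0<t<r$, the Cauchy--Schwarz inequality gives
\[
t\,z_h(x,t)^2\leq t\log\Big(1+\frac ht\Big)\int_0^{2r}s|\partial_su(x,s)|^2ds\leq h\int_0^{2r}s|\partial_su(x,s)|^2ds.
\]
Therefore
\[
r^{-2}\int_0^r\!\!\int_{2B}t\,z_h^2\,dxdt\leq C\,\frac hr\,r^n\Car(u,2B)^2.
\]
The shift $F\mapsto F(\cdot,\cdot+h)$ has norm at most $1$ from $L^2(T(2B),t\,dxdt)$ to $L^2(2B\times(0,r),t\,dxdt)$. So $\int_0^r\int_{2B}t|\nabla z_h|^2\leq Cr^n\Car(u,2B)^2$. This integral also tends to $0$ with $h$, as we see by approximating $\nabla u$ by continuous functions with compact support in $T(2B)$. By Lemma~\ref{le3.1}, the quantity
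\[
d(h)=\sup_{0<t\leq r/2}\|u(\cdot,t+h)-u(\cdot,t)\|_{2,B}
\]
satisfies $d(h)\leq C\Car(u,2B)$, and $d(h)\to0$ as $h\to0$. In particular $u(\cdot,t)$ is Cauchy in $L^2(B)$ as $t\to0^+$.

For $r/2\leq t\leq2r$, \eqref{e3.3} follows from \eqref{e3.2} and the one-dimensional inequality
\[
|u(x,t)-a_B|^2\leq C\int_{r/2}^{2r}\big(r|\partial_su(x,s)|^2+r^{-1}|u(x,s)-a_B|^2\big)ds.
\]
For $t<r/2$, use \eqref{e3.3} at height $t+r$ and the bound for $d(r)$.
\end{proof}

The next lemma explains the form of $\gamma_V$. If $u$ stays close to a large constant, then the set where it does not has small capacity. Off that set, the equation forces $V$ to have small energy.

\begin{lem}\label{le3.3}
If $u$ is as in Lemma~\ref{le3.2}, then $\gamma_V(B)|a_B|\leq C\,\Car(u,2B)$ for every ball $B$.
\end{lem}

\begin{proof}
Write $r=r_B$, $a=a_B$ and $\sigma=\Car(u,2B)$. Replacing $u$ by $-u$ if necessary, we may assume $a>0$. Choose $0\leq\chi\in C_0^\infty(r/2,2r)$ with $\int\chi=1$ and $\chi+r|\chi'|\leq C/r$. Set
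\[
g(x)=\int u_+(x,t)\chi(t)\,dt,\qquad E=\{x\in B:\ g(x)<a/2\}.
\]
Since $|u_+-a|\leq|u-a|$ and $|\nabla u_+|\leq|\nabla u|$, \eqref{e3.2} gives
\[
\int_{2B}\big(|\nabla g|^2+r^{-2}|g-a|^2\big)dx\leq Cr^{n-2}\sigma^2.
\]
With $\eta$ as before, the function $2\eta(a-g)/a$ belongs to $W_0^{1,2}(2B)$ and is at least $1$ on $E$. Hence
\begin{equation}\label{e3.4}
\capa_B(E)\leq Cr^{n-2}\sigma^2/a^2.
\end{equation}

Now let $0\leq\varphi\in C_0^\infty(2B)$ with $\|\nabla\varphi\|_{L^2}\leq1$, and put $\Phi(x,t)=\varphi(x)\chi(t)$. By Poincar\'e's inequality, $\iint|\nabla\Phi|^2\leq C/r$. Lemma~\ref{le2.1}(i) and \eqref{e3.2} yield
\[
\frac a2\int_{B\setminus E}V\varphi\,dx\leq\iint Vu_+\Phi\,dxdt\leq-\iint\A\nabla u_+\cdot\nabla\Phi\,dxdt\leq Cr^{(n-2)/2}\sigma.
\]
By \eqref{e2.6}, $I_B(B\setminus E)\leq Cr^{n-2}\sigma^2/a^2$. Together with \eqref{e3.4}, this gives $\gamma_V(B)\leq C\sigma/a$.
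\end{proof}

\begin{prop}\label{prop3.4}
Let $u$ be as in Lemma~\ref{le3.2} and let $f=\lim_{t\to0^+}u(\cdot,t)$. Then, for every ball $B$,
\[
\Osc(f,B)+\|u-f_B\|_{2,T(B)}\leq C\,\Car(u,2B).
\]
\end{prop}

\begin{proof}
Letting $t\to0$ in \eqref{e3.3}, we get $|f_B-a_B|\leq\|f-a_B\|_{2,B}\leq C\Car(u,2B)$. The assertion now follows from \eqref{e3.3}, Lemma~\ref{le3.3} and the bound $\gamma_V(B)\leq C$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{th1.1}]
By Lemma~\ref{le3.2} and Proposition~\ref{prop3.4}, the trace $f$ exists and $\|f\|_{\BMO_V}\leq C\|u\|_{\HMO_\L}$. Since $f\in\BMO(\RR)$, we have $\|f\|_{2,B(0,R)}=O(\log R)$ as $R\to\infty$. By Proposition~\ref{prop3.4}, the same bound holds for $\|u\|_{2,T(B(0,R))}$. Proposition~\ref{prop2.4} gives $u=\Pt f$.
\end{proof}

\subsection{The Carleson measure estimate for Poisson integrals}
We first construct a local solution whose distance from the constant $1$ is controlled by $\gamma_V$.

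\begin{lem}\label{le3.5}
For every ball $B$ there is $\psi_B\in W_0^{1,2}(2B)$, with $0\leq\psi_B\leq1$, such that $(x,t)\mapsto1-\psi_B(x)$ is $\LL$-harmonic in $B\times\mathbb R$ and
\begin{equation}\label{e3.5}
\|\psi_B\|_{2,2B}+r_B\|\nabla\psi_B\|_{2,2B}\leq C\gamma_V(B).
\end{equation}
\end{lem}

\begin{proof}
The functional
\[
\psi\longmapsto\int_{2B}A\nabla\psi\cdot\nabla\psi\,dx+\int_BV(1-\psi)^2dx
\]
is convex, coercive and lower semicontinuous on $W^{1,2}_0(2B)$, and it is finite at $0$. So it has a minimizer $\psi=\psi_B$. Truncation to $[0,1]$ does not increase the functional, so we may take $0\leq\psi\leq1$. For every bounded $\varphi\in W^{1,2}_0(2B)$ we have the Euler--Lagrange equation
\begin{equation}\label{e3.6}
\int A\nabla\psi\cdot\nabla\varphi\,dx=\int_BV(1-\psi)\varphi\,dx.
\end{equation}
In particular, $1-\psi$ is $\LL$-harmonic in $B\times\mathbb R$.

Let $E\subset B$ and let $\varphi$ be a competitor for $\capa_B(E)$. After truncation, $0\leq\varphi\leq1$ and $\varphi=1$ a.e. on $E$. Then $(1-\psi)\psi\leq(1-\psi)\varphi+\psi{\bf 1}_{B\setminus E}$ a.e. on $B$. Using \eqref{e3.6} twice, and then \eqref{e2.6}, we obtain
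\begin{align*}
\lambda\|\nabla\psi\|_{L^2}^2\leq\int_BV(1-\psi)\psi\,dx
&\leq\int A\nabla\psi\cdot\nabla\varphi\,dx+\int_{B\setminus E}V\psi\,dx\\
&\leq\big(\lambda^{-1}\|\nabla\varphi\|_{L^2}+I_B(B\setminus E)^{1/2}\big)\|\nabla\psi\|_{L^2}.
\end{align*}
Taking the infimum over $\varphi$ and $E$ gives $\|\nabla\psi\|_{L^2}\leq Cr_B^{(n-2)/2}\gamma_V(B)$. Poincar\'e's inequality completes the proof of \eqref{e3.5}.
\end{proof}

\begin{lem}\label{le3.6}
Let $v=1-\Pt1$. For $0<\beta<1$ and every ball $B$,
\[
\|v\|_{2,T(B)}\leq C_\beta\sum_{j\geq1}2^{-j\beta}\gamma_V(2^jB).
\]
\end{lem}

\begin{proof}
By \eqref{e2.2}, $0\leq v\leq1$. Let $k\geq1$ be an integer and let $B^*=2^kB$. The function
\[
z=v-\psi_{B^*}=(1-\psi_{B^*})-\Pt1
\]
is bounded and $\LL$-harmonic in $B^*\times(0,\infty)$. Its boundary value is $-\psi_{B^*}\leq0$, and $z_+\leq v$. Lemma~\ref{le2.3}(ii), applied to the ball $\frac12B^*$, gives
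\[
0\leq v(x,t)\leq\psi_{B^*}(x)+C2^{-k}\|v\|_{2,T(B^*)}\qquad\text{for a.e. }(x,t)\in T(B).
\]
By \eqref{e3.5} there is a constant $C_0=C_0(n,\lambda)$ such that
\[
\|v\|_{2,T(B)}\leq C_02^{kn/2}\gamma_V(2^kB)+C_02^{-k}\|v\|_{2,T(2^kB)}.
\]
Fix $k$ so large that $C_02^{-k}\leq2^{-k\beta}$, and iterate over the balls $2^{ik}B$. The remainder tends to zero because $v$ is bounded. We obtain
\[
\|v\|_{2,T(B)}\leq C_02^{kn/2}\sum_{i\geq1}2^{-(i-1)k\beta}\gamma_V(2^{ik}B),
\]
which proves the lemma.
\end{proof}

\begin{prop}\label{prop3.7}
Let $f\in\mathcal F$ and $u=\Pt f$. For $0<\beta<1$ and every ball $B$,
\[
\Car(u,B)\leq C_\beta\sum_{j\geq1}2^{-j\beta}\Osc(f,2^jB).
\]
\end{prop}

\begin{proof}
Put $a=f_{2B}$ and $\psi=\psi_{2B}$. The function
\[
z=u-a(1-\psi)=\Pt(f-a)-av+a\psi
\]
is $\LL$-harmonic in $2B\times(0,\infty)$, lies in $L^2(T(2B))$, and has boundary value $f-a+a\psi$. By \eqref{e3.5}, $\Car(a(1-\psi),B)\leq C|a|\gamma_V(2B)$. We apply Lemma~\ref{le2.3}(i) to $z$, and then use \eqref{e3.5}, \eqref{e2.3} and Lemma~\ref{le3.6}. This gives
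\begin{align*}
\Car(u,B)&\leq C\Big(\|f-a\|_{2,2B}+|a|\gamma_V(2B)+\|\Pt(f-a)\|_{2,T(2B)}+|a|\,\|v\|_{2,T(2B)}\Big)\\
&\leq C_\beta\sum_{j\geq1}2^{-j\beta}\Big(\|f-a\|_{2,2^jB}+|a|\gamma_V(2^jB)\Big).
\end{align*}
Since $\gamma_V\leq C$,
\[
\|f-a\|_{2,2^jB}+|a|\gamma_V(2^jB)\leq\Osc(f,2^jB)+C|f_{2^jB}-f_{2B}|\leq C\sum_{i=1}^j\Osc(f,2^iB).
\]
It remains to interchange the order of summation.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{th1.1}]
Let $f\in\BMO_V(\RR)\subset\mathcal F$. By Lemma~\ref{le2.2}, $u=\Pt f$ is $\LL$-harmonic. Proposition~\ref{prop3.7} with $\beta=1/2$ gives $\Car(u,B)\leq C\|f\|_{\BMO_V}$ for every ball $B$.
\end{proof}

\section{Reverse H\"older potentials and critical radius functions}

In this section constants may also depend on $q$, on the constants in \eqref{e1.4} and \eqref{e1.10}, and on those in whichever of (a), (b) and \eqref{e1.6} is being assumed.

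\begin{lem}\label{le4.1}
Suppose $V\in B_q$ for some $q>1$. Then $m_V(B)\leq C\gamma_V(B)$ for all balls $B$. If in addition $q\geq2n/(n+2)$, then $\gamma_V(B)\leq Cm_V(B)$.
\end{lem}

\begin{proof}
Let $r=r_B$ and $E\subset B$. Poincar\'e's inequality gives $|E|\leq Cr^2\capa_B(E)$. H\"older's inequality and \eqref{e1.4} give $\int_EV\leq C(|E|/|B|)^{1-1/q}\int_BV$. So there is $\eps>0$, independent of $B$ and $E$, such that either $\capa_B(E)\geq\eps r^{n-2}$ or $\int_{B\setminus E}V\geq\frac12\int_BV$. In the second case we test \eqref{e2.6} with a multiple of a cutoff that equals $1$ on $B$, and get
\[
r^{1-n/2}\int_BV\,dy\leq CI_B(B\setminus E)^{1/2}.
\]
In both cases $m_V(B)^2\leq Cr^{2-n}\{\capa_B(E)+I_B(B\setminus E)\}$, which is the first assertion.

If $q\geq2n/(n+2)$ and $q'=q/(q-1)$, then $\|\varphi\|_{L^{q'}}\leq Cr^{n/q'+1-n/2}\|\nabla\varphi\|_{L^2}$ on $W_0^{1,2}(2B)$ by Sobolev's inequality. Hence \eqref{e2.6} and \eqref{e1.4} give $I_B(B)^{1/2}\leq Cr^{1-n/2}\int_BV$. Take $E=\emptyset$ in \eqref{e1.7}, and recall that $\gamma_V\leq C$.
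\end{proof}

For smaller $q$ we do not compare $\gamma_V$ and $m_V$ on a single ball. We use instead the fact that a BMO function with a large mean on $B$ has large means on a long range of smaller scales.

\begin{proof}[Proof of Theorem~\ref{th1.2}]
By Lemma~\ref{le4.1}, it remains to bound the left side of \eqref{e1.9} by the right side when $n\geq3$ and $1<q<2$. Assume that the right side is at most $1$. Fix a ball $B$ and put $M=|f_B|$. We must prove that $M\gamma_V(B)\leq C$. Replacing $V$ by $r_B^2V(x_B+r_B\,\cdot)$ and $f$ by $f(x_B+r_B\,\cdot)$, we may assume that $B=B(0,1)$.

There is $C_1=C_1(n)$ such that $|f_{B(x,s)}-f_B|\leq C_1\log(4/s)$ for $x\in B$ and $0<s\leq2$. Put $\delta=4e^{-M/(2C_1)}$. Since $\gamma_V\leq C$, we may assume that $M>2$ and $\delta<1/10$. For $x\in B$ and $\delta\leq s\leq2$ we have $|f_{B(x,s)}|\geq M/2$, and so $m_V(B(x,s))\leq2/M<1$. In terms of $W=MV$, this says that
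\begin{equation}\label{e4.1}
s^{2-n}\int_{B(x,s)}W\,dy\leq2.
\end{equation}
Taking $x=0$ and $s=2$, and using \eqref{e1.4}, we find that $\int_{2B}W^q\leq C$.

Let $E$ be the open set of those $x\in B$ for which \eqref{e4.1} fails for some $s<\delta$. By Vitali's covering lemma there are disjoint balls $D_i=B(x_i,s_i)$, with $x_i\in B$ and $s_i<\delta$, on which \eqref{e4.1} fails and such that $E\subset\bigcup_i5D_i$. H\"older's inequality gives $s_i^{n-2q}\leq C\int_{D_i}W^q$. Since $10D_i\subset2B$, the supremum of standard cutoffs for the pairs $(5D_i,10D_i)$ is a competitor for $\capa_B(E)$. Therefore
\begin{equation}\label{e4.2}
\capa_B(E)\leq C\sum_is_i^{n-2}\leq C\delta^{2q-2}\int_{2B}W^qdy\leq CM^{-2}.
\end{equation}

If $x\in B\setminus E$, then \eqref{e4.1} holds for all $0<s\leq2$. Let $W^*$ be the Hardy--Littlewood maximal function of $W{\bf 1}_B$. Since $\min\{1,b\}\leq b^{q-1}$ for $b\geq0$, we get
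\begin{align*}
\int_B\frac{W(y)}{|x-y|^{n-2}}\,dy&\leq C\sum_{j\geq-1}2^{j(n-2)}\int_{B\cap B(x,2^{-j})}W\,dy\\
&\leq C\sum_{j\geq-1}\min\{1,4^{-j}W^*(x)\}\leq CW^*(x)^{q-1}.
\end{align*}
As $G_{2B}(x,y)\leq C|x-y|^{2-n}$, H\"older's inequality and the maximal theorem give
\[
M^2I_B(B\setminus E)\leq C\int_BW\,(W^*)^{q-1}dx\leq C\int_BW^qdx\leq C.
\]
Together with \eqref{e4.2}, this shows that $\gamma_V(B)\leq C/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.3}]
A function in $\mathcal F$ is the boundary value of its Poisson integral. So, by Theorem~\ref{th1.1}, \eqref{e1.6} is equivalent to
\begin{equation}\label{e4.3}
\|f\|_{\BMO_V}\approx\|f\|_{\BMO_\rho}\qquad\text{for all }f\in\BMO(\RR).
\end{equation}

\smallskip\noindent{\it Step 1: {\rm(a)} and {\rm(b)} imply \eqref{e4.3}.}
We have $|f_{B(x,r)}|\leq\|f\|_{\BMO_\rho}$ for $r\geq\rho(x)$. Comparison with the mean over $B(x,\rho(x))$ gives $|f_{B(x,r)}|\leq C\log(e\rho(x)/r)\|f\|_{\BMO_\rho}$ for $r\leq\rho(x)$. Thus (a) and the bound $\gamma_V\leq C$ give $\|f\|_{\BMO_V}\leq C\|f\|_{\BMO_\rho}$.

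Conversely, (b) bounds the mean of $f$, and hence of $|f|$, over $B(y,K\rho(y))$ by $C\|f\|_{\BMO_V}$. So
\[
\int_{B(y,\rho(y))}|f|\,dx\leq C\rho(y)^n\|f\|_{\BMO_V},\qquad y\in\RR.
\]
Let $r_B\geq\rho(x_B)$. By \eqref{e1.10}, $\rho(y)\leq Cr_B$ for $y\in B$. Cover $B$ by balls $B(y_i,\rho(y_i))$ with $y_i\in B$ such that the balls $B(y_i,\rho(y_i)/5)$ are disjoint. Then $\sum_i\rho(y_i)^n\leq C|B|$, and so $\int_B|f|\leq C|B|\,\|f\|_{\BMO_V}$.

\smallskip\noindent{\it Step 2: \eqref{e4.3} implies {\rm(a)}.}
Fix $x$ and let $f(y)=\log_+(\rho(x)/|y-x|)$. Then $\|f\|_{\BMO}\leq C$ and $\|f\|_{L^1}\leq C\rho(x)^n$. Suppose that $B(y,s)$ meets $B(x,\rho(x))$ and that $s\geq\rho(y)$. Then either $s\geq\rho(x)$ or $|x-y|\leq2\rho(x)$, and in both cases $\rho(x)\leq Cs$ by \eqref{e1.10}. Hence $\|f\|_{\BMO_\rho}\leq C$. Since $f_{B(x,r)}=\log(\rho(x)/r)+1/n$ for $r\leq\rho(x)$, (a) follows from \eqref{e4.3}.

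\smallskip\noindent{\it Step 3: \eqref{e4.3} implies {\rm(b)}.}
Suppose that (b) fails, and fix $K\geq3$. For a point $x$ to be chosen, put $R=K\rho(x)$ and
\[
f(y)=\min\big\{\log K,\ \log_+(R/|y-x|)\big\}.
\]
Then $\|f\|_{\BMO}\leq C$ and $\|f\|_{L^1}\leq CR^n$, with $C$ independent of $K$ and $x$. Also $\|f\|_{\BMO_\rho}\geq\log K$, because $f=\log K$ on $B(x,\rho(x))$.

Consider a ball $B'=B(y,s)$ that meets $B(x,R)$; on all other balls $f$ vanishes. If $s\geq R$, then $\gamma_V(B')|f_{B'}|\leq C$. If $s<R$, then $B'\subset B(x,3R)$, and $R\leq C_K\rho(y)$ by \eqref{e1.10}. By (a), there is $\delta\in(0,1)$, depending on $K$ but not on $x$ or $B'$, such that $\gamma_V(B')\leq1/\log K$ when $s\leq\delta R$. When $\delta R<s<R$, Lemma~\ref{le2.5} gives
\[
\gamma_V(B')\leq C\delta^{-n/2}\gamma_V\big(B(x,3K\rho(x))\big).
\]
Since (b) fails, we can choose $x$ so that the right side is at most $1/\log K$. As $0\leq f\leq\log K$, we conclude that $\|f\|_{\BMO_V}\leq C$ with $C$ independent of $K$. This contradicts \eqref{e4.3} for large $K$.
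\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1.4}]
(i) If $r\geq\rho_V(x)$, then $m_V(B(x,r))=1$, by \eqref{e1.5} and continuity in $r$. So Lemma~\ref{le4.1} gives $\|f\|_{\BMO_{\rho_V}}\leq C\|f\|_{\BMO_V}$, and Theorem~\ref{th1.1} applies.

(ii) By Gehring's lemma \cite{Ge}, $V\in B_q$ for some $q>n/2$. For such $V$, Shen \cite[Lemmas 1.2 and 1.4]{Shen} showed that $\rho_V$ is a critical radius function and that
\begin{equation}\label{e4.4}
m_V\big(B(x,\rho_V(x))\big)=1,\qquad m_V(B(x,r))\leq C\Big(\frac r{\rho_V(x)}\Big)^{2-n/q}\quad\text{for }r\leq\rho_V(x).
\end{equation}
Since $n/2\geq2n/(n+2)$, Lemma~\ref{le4.1} gives $\gamma_V\approx m_V$. Hence (a) and (b) hold.

(iii) Let $V(x)=\omega(|x|)$, where
\[
\omega(s)=1+\frac{1}{s^2\sqrt{\log(e+1/s)}}.
\]
The function $\omega$ decreases and $s^2\omega(s)$ increases. So, for $1\leq q<n/2$,
\begin{equation}\label{e4.5}
\omega(r)\leq\Big(\frac1{|B(0,r)|}\int_{B(0,r)}V^qdy\Big)^{1/q}\leq C\omega(r).
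\end{equation}
If $|x_B|\geq2r_B$, then $\sup_BV\leq9\inf_BV$. Otherwise $B\subset B(0,3r_B)$, and \eqref{e4.5} bounds the $L^q$ mean of $V$ over $B$ by $C\omega(3r_B)\leq C\inf_BV$. Thus $V\in B_q$ for all $1<q<n/2$.

Since $V$ is radially decreasing, $r^{2-n}\int_{B(x,r)}V\leq Cr^2\omega(r)$ for all $x$, and this tends to $0$ with $r$. As also $V\geq1$, we get $\rho_V\approx1$. Therefore $f(x)=\log_+(1/|x|)$ belongs to $\BMO_{\rho_V}(\RR)$. On the other hand, Lemma~\ref{le4.1} and \eqref{e4.5} give
\begin{equation}\label{e4.6}
\gamma_V(B(0,r))\geq C^{-1}\big(\log(1/r)\big)^{-1/2},\qquad0<r<1/2.
\end{equation}
Hence $f\notin\BMO_V(\RR)$, and $\Pt f\notin\HMO_\L(\HS)$ by Theorem~\ref{th1.1}. Finally, \eqref{e4.6} shows that (a) fails at $x=0$ for every critical radius function.
\end{proof}

\begin{rem}\label{re4.2}
Following \cite{DY,HLMMY}, one might try to describe the traces by the seminorm
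\begin{equation}\label{e4.7}
\sup_B\|f-e^{-r_B\sqrt{\L}}f\|_{2,B}.
\end{equation}
This is not possible in general. Take $A=I$. If $h\in\BMO(\RR)$ solves $\Delta h=Vh$, then $\Pt h=h$ by Proposition~\ref{prop2.4}, and \eqref{e4.7} vanishes at $h$. Here are two examples.

Let $n\geq3$, $0<\eps<1$ and $h(x)=2-(1+|x|^2)^{-\eps/2}$. Then
\[
V=\frac{\Delta h}h=\frac{\eps\big(n+(n-2-\eps)|x|^2\big)}{h(x)(1+|x|^2)^{2+\eps/2}}\approx(1+|x|)^{-2-\eps}
\]
belongs to $B_q$ for $1<q<n/(2+\eps)$, and $\|h\|_{\HMO_\L}>0$. So the equivalence of \eqref{e4.7} with $\|\Pt f\|_{\HMO_\L}$ fails in each class $B_q$ with $q<n/2$.

Next let $n\geq2$, $x'=(x_1,x_2)$ and $V={\bf 1}_{\{|x'|<1\}}$. Let $h=I_0(|x'|)$ for $|x'|\leq1$ and $h=I_0(1)+I_0'(1)\log|x'|$ for $|x'|>1$, where $I_0$ is the modified Bessel function. Then $h\in\BMO(\RR)$ and $\Delta h=Vh$, but $\Car(h,B(0,R))^2\approx\log R$ for large $R$. Thus a BMO function for which \eqref{e4.7} is finite need not be the trace of a function in $\HMO_\L(\HS)$.
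\end{rem}

\section{The spaces $\HMO^\alpha_\L(\HS)$ and their traces}

Propositions~\ref{prop3.4} and \ref{prop3.7} hold for each ball separately, so they also apply to H\"older continuous data. Let $0<\alpha<1$. Denote by $\HMO_\L^\alpha(\HS)$ the space of $\LL$-harmonic functions in $\HS$ with
\[
\|u\|_{\HMO^\alpha_\L}=\sup_Br_B^{-\alpha}\Car(u,B)<\infty,
\]
and by $\Lambda_V^\alpha(\RR)$ the space of functions with
\[
\|f\|_{\Lambda^\alpha_V}=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}+\sup_{x\in\RR,\ r>0}r^{-\alpha}\gamma_V(B(x,r))|f(x)|<\infty.
\]
The second supremum is finite exactly when $|f|\leq C\rho_{V,\alpha}^{\,\alpha}$ for some $C>0$, where
\[
\rho_{V,\alpha}(x)=\inf_{r>0}\,r\,\gamma_V(B(x,r))^{-1/\alpha}\in[0,\infty].
\]

\begin{thm}\label{th5.1}
Let $\L$ be as in \eqref{e1.2} and let $0<\alpha<1$. There is a constant $C=C(n,\lambda,\alpha)$ with the following properties.
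\begin{itemize}
\item[(1)] If $u\in\HMO_\L^\alpha(\HS)$, then $u=\Pt f$ for some $f\in\Lambda_V^\alpha(\RR)$, and $\|f\|_{\Lambda_V^\alpha}\leq C\|u\|_{\HMO_\L^\alpha}$.
\item[(2)] If $f\in\Lambda_V^\alpha(\RR)$, then $u=\Pt f\in\HMO_\L^\alpha(\HS)$, and $\|u\|_{\HMO_\L^\alpha}\leq C\|f\|_{\Lambda_V^\alpha}$.
\end{itemize}
\end{thm}

\begin{proof}
By Campanato's theorem \cite{Ca}, $\sup_Br_B^{-\alpha}\|f-f_B\|_{2,B}$ is comparable to the H\"older seminorm $[f]_\alpha$ of a suitable representative of $f$. Since $|f_B-f(x_B)|\leq[f]_\alpha r_B^\alpha$ and $\gamma_V\leq C$, it follows that
\begin{equation}\label{e5.1}
\|f\|_{\Lambda_V^\alpha}\approx\sup_Br_B^{-\alpha}\Osc(f,B).
\end{equation}

If $u\in\HMO_\L^\alpha(\HS)$, then Lemma~\ref{le3.2}, Proposition~\ref{prop3.4} and \eqref{e5.1} provide a trace $f$ with the stated bound. They also give $\|f\|_{2,B(0,R)}+\|u\|_{2,T(B(0,R))}=O(R^\alpha)$. So $u=\Pt f$ by Proposition~\ref{prop2.4}.

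If $f\in\Lambda_V^\alpha(\RR)$, then $f\in\mathcal F$. Proposition~\ref{prop3.7} with $\beta=(1+\alpha)/2$ and \eqref{e5.1} give
\[
\Car(\Pt f,B)\leq C\sum_{j\geq1}2^{-j\beta}(2^jr_B)^\alpha\|f\|_{\Lambda_V^\alpha}\leq Cr_B^\alpha\|f\|_{\Lambda_V^\alpha}.\qedhere
\]
\end{proof}

Suppose finally that $n\geq3$, $0\not\equiv V\in B_q$ with $q>n/2$, and $\alpha\leq2-n/q$. Then Lemma~\ref{le4.1} and \eqref{e4.4} show that $\rho_{V,\alpha}\approx\rho_V$. For $q\geq n$ this covers every $\alpha\in(0,1)$, and Theorem~\ref{th5.1} reduces to \cite[Theorem 4.1]{DYZ}.

\begin{thebibliography}{99}

\bibitem{Ar} D.G. Aronson, Bounds for the fundamental solution of a parabolic equation. \textit{Bull. Amer. Math. Soc.} \textbf{73} (1967), 890--896.

\bibitem{Ca} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni. \textit{Ann. Scuola Norm. Sup. Pisa} \textbf{17} (1963), 175--188.

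\bibitem{DMM} G. Dal Maso and U. Mosco, Wiener's criterion and $\Gamma$-convergence. \textit{Appl. Math. Optim.} \textbf{15} (1987), 15--63.

\bibitem{DM} A. Dumont and A.J. Morris, Boundary value problems and Hardy spaces for singular Schr\"odinger equations with block structure. arXiv:2411.17563.

\bibitem{DY} X.T. Duong and L.X. Yan, Duality of Hardy and BMO spaces associated with operators with heat kernel bounds. \textit{J. Amer. Math. Soc.} \textbf{18} (2005), 943--973.

\bibitem{DYZ} X.T. Duong, L.X. Yan and C. Zhang, On characterization of Poisson integrals of Schr\"odinger operators with BMO traces. \textit{J. Funct. Anal.} \textbf{266} (2014), 2053--2085; arXiv:1306.0319.

\bibitem{DGMTZ} J. Dziuba\'nski, G. Garrig\'os, T. Mart\'inez, J.L. Torrea and J. Zienkiewicz, BMO spaces related to Schr\"odinger operators with potentials satisfying a reverse H\"older inequality. \textit{Math. Z.} \textbf{249} (2005), 329--356.

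\bibitem{DL} J. Dziuba\'nski and R. Ly\.zwa, Poisson representations of Dunkl harmonic functions satisfying a Carleson condition. arXiv:2610.10956.

\bibitem{FJN} E. Fabes, R. Johnson and U. Neri, Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $L_{p,\lambda}$. \textit{Indiana Univ. Math. J.} \textbf{25} (1976), 159--170.

\bibitem{FS} C. Fefferman and E.M. Stein, $H^p$ spaces of several variables. \textit{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem{Ge} F.W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \textit{Acta Math.} \textbf{130} (1973), 265--277.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HLMMY} S. Hofmann, G.Z. Lu, D. Mitrea, M. Mitrea and L.X. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates. \textit{Mem. Amer. Math. Soc.} \textbf{214} (2011), no. 1007.

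\bibitem{JK} D.S. Jerison and C.E. Kenig, The Dirichlet problem in non-smooth domains. \textit{Ann. of Math.} \textbf{113} (1981), 367--382.

\bibitem{JL} R. Jiang and B. Li, On the Dirichlet problem for the Schr\"odinger equation with boundary value in BMO space. \textit{Sci. China Math.} \textbf{65} (2022), 1431--1468; arXiv:2006.05248.

\bibitem{Ka} T. Kato, Schr\"odinger operators with singular potentials. \textit{Israel J. Math.} \textbf{13} (1972), 135--148.

\bibitem{LLW} B. Li, J. Li and L. Wu, H\"older regularity and Liouville theorem for the Schr\"odinger equation with certain critical potentials, and applications to Dirichlet problems. arXiv:2410.03418.

\bibitem{MSTZ} T. Ma, P.R. Stinga, J.L. Torrea and C. Zhang, Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem. \textit{Ann. Mat. Pura Appl.} \textbf{193} (2014), 561--589; arXiv:1109.6156.

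\bibitem{MS} V. Maz'ya and M. Shubin, Discreteness of spectrum and positivity criteria for Schr\"odinger operators. \textit{Ann. of Math.} \textbf{162} (2005), 919--942.

\bibitem{Ou} E.M. Ouhabaz, \textit{Analysis of Heat Equations on Domains}, Princeton Univ. Press, Princeton, NJ, 2005.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials. \textit{Ann. Inst. Fourier (Grenoble)} \textbf{45} (1995), 513--546.

\bibitem{STY} L. Song, X. Tian and L.X. Yan, On characterization of Poisson integrals of Schr\"odinger operators with Morrey traces. arXiv:1506.05239.

\bibitem{SW} L. Song and L. Wu, The CMO-Dirichlet problem for the Schr\"odinger equation in the upper half-space and characterizations of CMO. arXiv:2107.00496.

\bibitem{Ta} M.E. Taylor, Scattering length and perturbations of $-\Delta$ by positive potentials. \textit{J. Math. Anal. Appl.} \textbf{53} (1976), 291--312.

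\end{thebibliography}
\end{document}
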